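\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\Large\bfseries}{\thesection}{1em}{}[{\titlerule[0.8pt]}]

\newcommand{\A}{\mathbb{A}}
\newcommand{\cor}[1]{\mathcal{#1}}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jen}{L}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{qs}[definition]{Question}
\numberwithin{equation}{section}

\title{On filtered multiplicative bases for modular group algebras of $p$-groups}
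\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the question, going back to Bautista, Gabriel, Roiter and Salmer\'on, of which group algebras have a filtered multiplicative basis. We settle it for all $p$-groups of odd order: over any field of characteristic $p$, such a basis exists if and only if the group is abelian. For $p=2$ we determine all graded algebras associated to group algebras with such a basis. Finally, we use the small group algebra to show that the derived subgroup of the underlying $2$-group $G$ needs at most half as many generators as $G$, and that it is central modulo its Frattini subgroup.
\end{abstract}

\section{Introduction}

Every group algebra has a basis that is closed under multiplication, namely the group. In the modular case this basis is not adapted to the radical, and it is natural to look for one that is. For local group algebras the problem reads:

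\medskip
\noindent\textbf{Multiplicative Basis Problem (MBP).}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite $p$-group. When does $kG$ have a basis $\cor{B}$ such that $\cor{B}\cup\{0\}$ is closed under multiplication and $\cor{B}$ contains a basis of the radical of $kG$?
\medskip

\noindent
Such a basis is called a \emph{filtered multiplicative basis}. The notion goes back to Kupisch \cite{Kup65}. Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS85} proved that every algebra of finite representation type over an algebraically closed field has one, and raised the question for group algebras.

Abelian groups and dihedral $2$-groups give positive examples, and negative ones were exhibited by Paris \cite{Par87}. Bovdi studied metacyclic groups and groups with a cyclic subgroup of index $p^2$, and excluded the non-abelian powerful groups \cite{Bov00,Bov03}. Balogh examined groups of small order \cite{Bal04,Bal07}. Bovdi, Grishkov and Siciliano extended the investigation to restricted enveloping algebras, and studied the passage to quotients and to the associated graded algebra \cite{BGS11,BGS15}. These papers support the conjecture that no non-abelian group of odd order gives a positive example. To our knowledge it has been verified only for special families.

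We prove this conjecture, for all odd primes and all fields of characteristic $p$, cf.\ Theorem~\ref{th:odd}. The proof applies to every finite-dimensional local Hopf algebra. It therefore also covers restricted enveloping algebras, and it yields an obstruction for arbitrary finite groups, cf.\ Corollaries~\ref{cor:lie} and~\ref{cor:general}.

Our strategy resembles one in the work of Margolis and Stanojkovski on the Modular Isomorphism Problem \cite{MS22}. They replace $kG$ by a quotient that is small enough to compute in, but still remembers a given commutator. In the proof of their Theorem~4.1 they then apply a conjugation to an element of such a quotient, and show that a monomial of the result has nothing to cancel against. We do the same in a section of the graded algebra of $kG$, with derivations in place of the conjugation. The first relation between two generators has at most two terms, and this leaves very little room for cancellation, cf.\ Lemma~\ref{lemma:deletion}.

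For $p=2$ the same computation allows the braid relations of dihedral groups and nothing else. We introduce a family of $2$-groups, called paired groups, all of which give positive examples. We show that the graded algebra of any positive example is the group algebra of a paired group, cf.\ Theorem~\ref{th:even}. To return from the graded algebra to $G$ we use the main tool of \cite{MS22}, the action of $kG$ on the derived subgroup inside the small group algebra. For $p=2$ we do not obtain a complete list of groups; what is left to decide is stated in Question~\ref{qs:left}.

\section{Preliminaries and notation}

In this article $k$ is an arbitrary field of characteristic $p>0$ and, unless we say otherwise, $G$ is a finite $p$-group. Algebras are associative and unital.

\subsection{Group theoretical notions}

We write $(\gamma_i(G))_{i\geq1}$ for the lower central series, $\Phi(G)$ for the Frattini subgroup, and $d(G)$ for the minimal number of generators of $G$. The augmentation ideal of $kG$, which is also its radical, is $I(kG)$. The dimension subgroups are $D_n(G)=G\cap(1+I(kG)^n)$.

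\subsection{Algebra notions}\label{sec:alg}

Until the end of Section~\ref{sec:alg}, let $\A$ be a finite-dimensional $k$-algebra with a nilpotent ideal $I$ of codimension $1$, and set $\gr\A=\bigoplus_{n\geq0}I^n/I^{n+1}$. A \emph{filtered multiplicative basis} of $\A$ is a basis $\cor{B}$ such that $\cor{B}\cup\{0\}$ is closed under multiplication and $\cor{B}\cap I$ is a basis of $I$.

A \emph{word} in elements $u_1,\dots,u_d$ of $\A$ is a formal product of these elements, possibly empty, and its \emph{value} is the corresponding element of $\A$. We call a generating family $u_1,\dots,u_d\in I$ of $\A$ \emph{multiplicative} if the distinct non-zero values of words are linearly independent. These values then form a filtered multiplicative basis. The following converse is standard.

\begin{lemma}\label{lemma:generators}
If $\cor{B}$ is a filtered multiplicative basis of $\A$, then the elements of $\cor{B}$ in $I\setminus I^2$ form a multiplicative generating family, and their classes form a basis of $I/I^2$.
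\end{lemma}

\begin{proof}
The unique element of $\cor{B}$ outside $I$ is an idempotent unit, so it is $1$. The ideal $I^n$ is spanned by the products of $n$ elements of $\cor{B}\cap I$. Hence $\cor{B}\cap I^n$ is a basis of $I^n$ and consists of such products. If $b\in\cor{B}\cap I$ and $n$ is maximal with $b\in I^n$, then no factor of such a product for $b$ lies in $I^2$. The claims follow.
\end{proof}

\noindent
The next lemma allows us to pass to smaller algebras and to lift relations back. For the inheritance statements, compare \cite{BGS15}.

\begin{lemma}\label{lemma:sections}
Let $u_1,\dots,u_d$ be a multiplicative generating family of $\A$ and let $\cor{B}$ be the associated basis. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item A subspace spanned by values of words contains the support, with respect to $\cor{B}$, of each of its elements.
\item If $\cor{K}$ is a proper ideal generated by values of words, then the images of the $u_i$ in $\A/\cor{K}$ form a multiplicative family. Two words with the same non-zero value in $\A/\cor{K}$ have the same value in $\A$.
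\item The classes $x_i=u_i+I^2$ form a multiplicative family in $\gr\A$. Two words with the same non-zero value in $\gr\A$ have the same value in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subspace as in (1) is spanned by a subset of $\cor{B}$. This applies to $\cor{K}$, so $\cor{B}\setminus\cor{K}$ maps bijectively onto a basis of $\A/\cor{K}$, which gives (2). It also applies to each $I^n$, so $\cor{B}\cap(I^n\setminus I^{n+1})$ maps bijectively onto a basis of $I^n/I^{n+1}$. The value in $\gr\A$ of a word of length $n$ is the class modulo $I^{n+1}$ of its value in $\A$, and (3) follows.
\end{proof}

\subsection{Jennings theory}\label{sec:jennings}

By a \emph{local Hopf algebra} we mean a finite-dimensional Hopf algebra $\A$ over $k$ whose augmentation ideal is nilpotent. Examples are $kG$ and the restricted enveloping algebra $u(L)$ of a finite-dimensional $p$-nilpotent restricted Lie algebra $L$.

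For such an $\A$, the algebra $U=\gr\A$ is a graded Hopf algebra. It is generated by its component $U_1$ of degree $1$, whose elements are primitive. Thus the coproduct of a word $w$ of length $n$ in elements of $U_1$ is
\begin{equation}\label{eq:coproduct}
\Delta(w)=\sum_{T\subseteq\{1,\dots,n\}}w_T\otimes w_{T^c},
\end{equation}
where $w_T$ is the subword formed by the letters in the positions of $T$.

Let $x_1,\dots,x_d$ be a basis of $U_1$. Let $f_i:U\to k$ be the $i$-th coordinate function on $U_1$, extended by zero in the other degrees. By \eqref{eq:coproduct}, the map $\partial_i=(f_i\otimes\id)\Delta$ is a derivation of $U$, with $\partial_i(x_i)=1$ and $\partial_i(x_j)=0$ for $j\neq i$.

For $p=2$ we will need two more facts. First, $U=u(L)$, where $L$ is the restricted Lie subalgebra of $U$ generated by $U_1$ \cite[Theorem 6.11]{MM65}. For $\A=kG$ this is Quillen's form of the theorem of Jennings \cite{Jen41,Qui68}, and $L=k\otimes\Jen(G)$ with $\Jen(G)=\bigoplus_n D_n(G)/D_{n+1}(G)$. Second, by the Poincar\'e--Birkhoff--Witt theorem, a restricted enveloping algebra is a free left module over the subalgebra generated by any restricted Lie subalgebra.

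\subsection{The small group algebra}\label{sec:small}

Write $I=I(kG)$ and $J=kG\,I(k\gamma_2(G))$, so that $J$ is the smallest ideal of $kG$ with commutative quotient. The \emph{small group algebra} is $kG/IJ$; we refer to \cite{San89} and \cite[Section 2.5]{MS22} for its role in the Modular Isomorphism Problem. We will use its ideal $J/IJ$.

Since $kG$ is free over $k\gamma_2(G)$, we have $J/IJ\cong I(k\gamma_2(G))/I(k\gamma_2(G))^2$. Hence $c\mapsto c-1$ induces an isomorphism
\begin{equation}\label{eq:small}
k\otimes_{\mathbb{F}_p}\gamma_2(G)/\Phi(\gamma_2(G))\longrightarrow J/IJ.
\end{equation}
The ideal $I$ annihilates $J/IJ$ from the left. On the right we have $(c-1)g\equiv c^g-1 \bmod IJ$ for $c\in\gamma_2(G)$ and $g\in G$, so right multiplication corresponds to conjugation.

\section{Applications of a two-generator section}\label{sec:section}

In this section we find the first relation between two multiplicative generators, and we deduce the solution of the (MBP) for odd $p$. Section~\ref{sec:deleting} contains the combinatorial part of the argument, Section~\ref{sec:main} the main results, and Section~\ref{sec:cor} some consequences.

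\subsection{Deleting letters}\label{sec:deleting}

Let $F=k\langle x,y\rangle/(x^p,y^p)$. A \emph{block} of a word in $x,y$ is a maximal run of equal letters. A word is \emph{admissible} if all its blocks have length less than $p$. The admissible words form a basis of $F$, so $F$ is infinite-dimensional. Let $\partial_x,\partial_y$ be the derivations of $F$ given by
\[
\partial_x(x)=\partial_y(y)=1,\qquad \partial_x(y)=\partial_y(x)=0.
\]
For a non-empty admissible word $w$, let $S(w)$ be the set of admissible words obtained from $w$ by deleting one letter. It contains the words ${}^-w$ and $w^-$ obtained by deleting the first and the last letter, respectively.

\begin{lemma}\label{lemma:deletion}
Let $w$ and $w'$ be distinct admissible words of the same length $n\geq2$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item The set $S(w)$ is the union of the supports of $\partial_x(w)$ and $\partial_y(w)$. In particular, these two elements are not both zero.
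\item If $\partial_x(w)=\partial_x(w')$ and $\partial_y(w)=\partial_y(w')$, then $\{w,w'\}=\{(xy)^m,(yx)^m\}$ for some $m\geq1$. If $p$ is odd, then $m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\partial_x(w)$ is the sum of the words obtained by deleting one occurrence of $x$, and similarly for $y$. Two deletions give the same word exactly when they take place in the same block. So each admissible word that arises has as its coefficient the length of a block of $w$, and this is non-zero in $k$.

(2) By (1) we have $S(w)=S(w')$. Suppose first that $w$ and $w'$ begin with the same letter, say $x$, and let $a$ be the length of the first block of $w$. Then ${}^-w$ begins with exactly $a-1$ letters $x$, while every other element of $S(w)$ begins with at least $a$ letters $x$. Thus ${}^-w$ is the unique element of $S(w)$ with the fewest initial letters $x$. The same holds for ${}^-w'$, so ${}^-w={}^-w'$ and $w=w'$, a contradiction.

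We may therefore assume that $w$ begins with $x$ and $w'$ with $y$. Every element of $S(w')$ other than ${}^-w'$ begins with $y$. Hence
\begin{equation}\label{eq:only}
\text{any element of } S(w) \text{ that begins with } x \text{ is equal to } {}^-w'.
\end{equation}
In particular $w^-={}^-w'$ and, by symmetry, $(w')^-={}^-w$. Comparing letters from left to right, we obtain $w=xyxy\cdots$ and $w'=yxyx\cdots$. The word ${}^-w$ lies in the support of $\partial_x(w)=\partial_x(w')$, so $w$ and $w'$ contain the letter $x$ equally often. Thus $n$ is even, say $n=2m$.

Finally, let $p$ be odd and $m\geq2$. Deleting the second letter of $w$ gives the admissible word $xxy\cdots$. It begins with $x$ and differs from ${}^-w'=xyx\cdots$, which contradicts \eqref{eq:only}.
\end{proof}

\subsection{Main results}\label{sec:main}

Until the end of the proof of Proposition~\ref{prop:first}, \underline{assume} that $\A$ is a local Hopf algebra with a filtered multiplicative basis. Let $u_1,\dots,u_d$ be the generators given by Lemma~\ref{lemma:generators}, and let $x_1,\dots,x_d$ be their classes in $U=\gr\A$. Set
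\[
\Ub=U/(x_1^p,\dots,x_d^p).
\]
The elements $x_i^p$ are primitive, so $\Ub$ is a graded Hopf algebra. They are annihilated by all $\partial_j$, so these derivations act on $\Ub$. We keep the names $x_i$ for the images of the generators in $\Ub$. By Lemma~\ref{lemma:sections}, they form a multiplicative family both in $U$ and in $\Ub$.

\begin{proposition}\label{prop:first}
For $i\neq j$, let $\pi:F\to\Ub$ be the homomorphism with $\pi(x)=x_i$ and $\pi(y)=x_j$. Then there is an integer $m=m_{ij}\geq1$ such that the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\pi$ is injective in degrees less than $2m$,
\item $(x_ix_j)^m=(x_jx_i)^m\neq0$ in $\Ub$,
\item $(x_ix_j)^m=(x_jx_i)^m$ in $U$ and $(u_iu_j)^m=(u_ju_i)^m$ in $\A$,
\item if $p$ is odd, then $m=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel $N$ of $\pi$ is a graded ideal, and it is non-zero because $\Ub$ is finite-dimensional. It is stable under $\partial_x$ and $\partial_y$, since $\pi\partial_x=\partial_i\pi$ and $\pi\partial_y=\partial_j\pi$. Let $n$ be minimal with $N_n\neq0$. As $x_i$ and $x_j$ are linearly independent in $\Ub$, we have $n\geq2$. By the minimality of $n$, both derivations vanish on $N_n$.

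By Lemma~\ref{lemma:deletion}(1), no admissible word lies in $N_n$. So the admissible words of length $n$ have non-zero values in $\Ub$, and these values are linearly dependent. The family $x_1,\dots,x_d$ being multiplicative, two distinct such words $w,w'$ have the same value. Then $w-w'\in N_n$, and Lemma~\ref{lemma:deletion}(2) gives (1), (2) and (4). Statement (3) follows from (2) by Lemma~\ref{lemma:sections}(2) and~(3).
\end{proof}

\begin{theorem}\label{th:odd}
Assume that $p$ is odd. Then every local Hopf algebra over $k$ with a filtered multiplicative basis is commutative. In particular, $kG$ has a filtered multiplicative basis if and only if $G$ is abelian.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:first}(3) and (4), the generators $u_1,\dots,u_d$ commute with each other. Conversely, if $G$ is a direct product of cyclic groups of orders $q_1,\dots,q_d$, then
\[
kG\cong k[X_1,\dots,X_d]/(X_1^{q_1},\dots,X_d^{q_d}),
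\]
and the non-zero monomials form a filtered multiplicative basis.
\end{proof}

\subsection{Corollaries and further discussion}\label{sec:cor}

Our first corollary concerns the algebras studied in \cite{BGS11,BGS15}. Recall that, for odd $p$, the group $G$ is \emph{powerful} if $\gamma_2(G)\subseteq G^p$.

\begin{corollary}\label{cor:lie}
Assume that $p$ is odd. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item If $L$ is a finite-dimensional $p$-nilpotent restricted Lie algebra and $u(L)$ has a filtered multiplicative basis, then $L$ is abelian.
\item The algebra $\gr kG$ has a filtered multiplicative basis if and only if $G$ is powerful.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $u(L)$ and $\gr kG$ are local Hopf algebras, so Theorem~\ref{th:odd} applies and (1) follows. The algebra $\gr kG$ is commutative if and only if $\gamma_2(G)\subseteq D_3(G)=\gamma_3(G)G^p$, that is, if and only if $G$ is powerful. In that case $\Jen(G)$ is a finite module over $\mathbb{F}_p[T]$, where $T$ acts as the $p$-map, and hence a direct sum of cyclic modules. So $\gr kG$ is a truncated polynomial algebra as in the proof of Theorem~\ref{th:odd}.
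\end{proof}

\noindent
For an arbitrary finite group $X$ and algebraically closed $k$, the question of \cite{BGRS85} refers to the basic algebra of $kX$. The basis is then required to consist of a complete set of primitive orthogonal idempotents together with a basis of the radical.

\begin{corollary}\label{cor:general}
Assume that $p$ is odd and $k$ is algebraically closed, and let $X$ be a finite group. If the basic algebra of $kX$ has a filtered multiplicative basis, then the largest quotient of $X$ that is a $p$-group is abelian.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the basic algebra, and let $G$ be the quotient in question. Let $\cor{K}$ be the ideal generated by those idempotents of the basis that belong to non-trivial simple modules. Then $\cor{K}$ is spanned by basis elements, so the local algebra $\Lambda/\cor{K}$ has a filtered multiplicative basis. Its modules correspond to the $kX$-modules whose composition factors are all trivial, and these are exactly the $kG$-modules. Thus $\Lambda/\cor{K}$ and $kG$ are Morita equivalent basic algebras, and so they are isomorphic. Now apply Theorem~\ref{th:odd}.
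\end{proof}

\section{The class of paired groups}\label{sec:paired}

The proof of Lemma~\ref{lemma:deletion} uses that $p$ is odd only in its last step, where the word $xxy\cdots$ has to be admissible. For $p=2$ the integers $m_{ij}$ can be larger than $1$, as they are for dihedral groups. In this section we describe everything that can then happen in the graded algebra. Until the end of the paper, \underline{assume} that $p=2$.

\begin{definition}\label{def:paired}
Let $d\geq2r\geq0$ be integers and let $m_1,\dots,m_r\geq2$ be powers of $2$. Call the sets $\{2\ell-1,2\ell\}$, for $1\leq\ell\leq r$, the \emph{pairs}. A \emph{paired group} with $d$ generators and $r$ pairs is a group presented by generators $a_1,\dots,a_d$ and the following relations:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $a_ia_j=a_ja_i$, whenever $\{i,j\}$ is not a pair,
\item $a_i^2a_j=a_ja_i^2$, for all $i$ and $j$,
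\item $(a_{2\ell-1}a_{2\ell})^{m_\ell}=(a_{2\ell}a_{2\ell-1})^{m_\ell}$, for $1\leq\ell\leq r$,
\item any set of relations of the forms $a_i^q=a_j^q$ and $a_i^q=1$, with $q\geq2$ varying over powers of $2$, that contains a relation of the second form for each $i$.
\end{enumerate}
\end{definition}

\noindent
We can now state our result for $2$-groups. Its proof follows Lemma~\ref{lemma:matching}.

\begin{theorem}\label{th:even}
Every paired group $H$ is a finite $2$-group, and $kH$ has a filtered multiplicative basis and is isomorphic to $\gr kH$. Conversely, assume that $kG$ has a filtered multiplicative basis. Then there is a paired group $H$, with $d=d(G)$ generators and $r$ pairs, such that the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\gr kG\cong kH$,
\item $d(\gamma_2(G))=r\leq d(G)/2$,
\item $\gamma_2(G)\cap D_3(G)=\Phi(\gamma_2(G))$ and, in particular, $\gamma_3(G)\subseteq\Phi(\gamma_2(G))$.
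\end{enumerate}
\end{theorem}

\noindent
We begin with the group algebra of a paired group $H$. Let $U_H$ be the algebra with generators $x_1,\dots,x_d$ and relations obtained from (P1)--(P4) by writing $x_i$ for $a_i$, except that $a_i^q=1$ becomes $x_i^q=0$. Set $t_\ell=x_{2\ell-1}x_{2\ell}+x_{2\ell}x_{2\ell-1}$.

\begin{lemma}\label{lemma:paired}
Let $H$ be a paired group. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item The assignment $a_i\mapsto1+x_i$ induces an isomorphism $kH\to U_H$.
\item One has $U_H=u(L_H)$, where the restricted Lie algebra $L_H$ is spanned by the elements $x_i^q$, for $q\geq1$, and $t_\ell^q$, for $1\leq q<m_\ell$. Here $q$ ranges over powers of $2$.
\item The group $H$ is a finite $2$-group, and $kH\cong\gr kH$ has a filtered multiplicative basis.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a^2$ and $b^2$ are central elements of a $k$-algebra, then $ab$ and $ba$ commute. Therefore
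\begin{equation}\label{eq:power}
(ab)^q+(ba)^q=(ab+ba)^q\quad\text{for each power } q \text{ of } 2.
\end{equation}
The element $ab+ba$ does not change when we add $1$ to $a$ and to $b$. So, in the presence of (P2), the relation (P3) is equivalent to $t_\ell^{m_\ell}=0$, whether we write it in the $a_i$ or in the $x_i$. The other relations correspond to each other because $(1+x_i)^q=1+x_i^q$. This proves (1).

All relations of $U_H$ have now been written as relations of a restricted Lie algebra, and we let $L_H$ be the restricted Lie algebra they present. Each $t_\ell$ is central, since $x(xy+yx)+(xy+yx)x=x^2y+yx^2$. So the span of the elements listed in (2) is closed under brackets and squares, and (2) follows.

By (P4), the dimension of $L_H$ is finite, and hence $|H|=\dim U_H$ is a power of $2$. The algebra $U_H$ is graded and generated in degree $1$, so its radical is the part of positive degree and $U_H\cong\gr U_H$. Each of its defining relations sets a word equal to a word or to $0$. These relations thus present a monoid with zero, whose non-zero elements form a filtered multiplicative basis of $U_H$.
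\end{proof}

\noindent
Until the end of the proof of Theorem~\ref{th:even}, \underline{assume} that $\A=kG$ has a filtered multiplicative basis, and keep the notation of Section~\ref{sec:main}. In particular $d=d(G)$, and $x_i^2=0$ in $\Ub$. For $i\neq j$, let $E_{ij}$ be the subalgebra of $\Ub$ generated by $x_i$ and $x_j$, and let $w_{ij}$ be the word $(x_ix_j)^{m_{ij}}$.

\begin{lemma}\label{lemma:dihedral}
Let $i\neq j$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $x_iE_{ij}\cap x_jE_{ij}=k\,w_{ij}$,
\item $m_{ij}$ is a power of $2$,
\item $x_i^2$ is central in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=x_i$, $y=x_j$ and $m=m_{ij}$.

(1) In $\Ub$ the element $(xy)^m=(yx)^m$ is annihilated by $x$ and $y$, so $E_{ij}$ vanishes in degrees greater than $2m$. By Proposition~\ref{prop:first}, a basis of $E_{ij}$ is given by $1$, the two alternating words of each length $1,\dots,2m-1$, and $w_{ij}$. The claim follows.

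(2) The element $t=xy+yx$ of $\Ub$ is primitive and satisfies $t^s=(xy)^s+(yx)^s$ for $s\geq1$. So $t^m=0$, while $t^s\neq0$ for $s<m$. From
\[
0=\Delta(t^m)=\sum_{s=1}^{m-1}\binom{m}{s}t^s\otimes t^{m-s}
\]
we see that all these binomial coefficients are even. Hence $m$ is a power of $2$.

(3) By symmetry, and since $j$ is arbitrary, it suffices to show that $xy^2=y^2x$ in $U$. If $m=1$, this follows from Proposition~\ref{prop:first}(3), so let $m$ be even. Consider the word $v=(xy)^{m-2}x$, of length $2m-3$. Let $f:U\to k$ be the projection to $\Ub$ followed by the coordinate function of the basis element $v$. Among all words in $x$ and $y$, the function $f$ takes the value $1$ on $v$ and vanishes on all others. By \eqref{eq:coproduct}, the element $(f\otimes\id)\Delta((xy)^m)$ is therefore the sum, over all occurrences of $v$ as a subword of $(xy)^m$, of the word formed by the three omitted letters.

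In such an occurrence, the run of omitted letters at the end has odd length, and all other runs of omitted letters have even length. There are thus two cases.
\begin{itemize}
\item The last three letters are omitted. This contributes $yxy$.
\item The last letter is omitted, as well as two letters immediately preceding a letter of $v$. This contributes $xy\cdot y$ for each of the $m-1$ letters $x$ of $v$, and $yx\cdot y$ for each of its $m-2$ letters $y$.
\end{itemize}
The total is $(m-1)(xy^2+yxy)$. Since $v$ is a palindrome, the same computation for $(yx)^m$ gives $(m-1)(y^2x+yxy)$. These two elements are equal by Proposition~\ref{prop:first}(3), and $m-1$ is odd, so $xy^2=y^2x$.
\end{proof}

\noindent
A \emph{braid move} replaces a factor $w_{ij}$ of a word by $w_{ji}$. Two words are \emph{braid equivalent} if they are connected by a sequence of braid moves. The induction in the next proof is the one familiar from Matsumoto's theorem on Coxeter groups \cite{Mat64}.

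\begin{lemma}\label{lemma:matching}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item Two words with the same non-zero value in $\Ub$ are braid equivalent.
\item A word with value $0$ in $\Ub$ is braid equivalent to a word with a factor $x_ix_i$.
\item For each $i$, there is at most one $j\neq i$ with $m_{ij}>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Ub$ is the restricted enveloping algebra of a quotient of $k\otimes\Jen(G)$. By Section~\ref{sec:jennings}, it is a free left module over $k[x_i]/(x_i^2)$ and over $E_{ij}$. Together with Lemma~\ref{lemma:dihedral}(1), this gives
\begin{equation}\label{eq:free}
\{z\in\Ub\mid x_iz=0\}=x_i\Ub\qquad\text{and}\qquad x_i\Ub\cap x_j\Ub=w_{ij}\Ub\quad(i\neq j).
\end{equation}
The subspaces $x_i\Ub$ and $w_{ij}\Ub$ are spanned by values of words. It follows that, for values $b,b'$ of words,
\begin{equation}\label{eq:cancel}
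x_ib=x_ib'\neq0\ \Longrightarrow\ b=b'.
\end{equation}
Indeed, $b-b'$ lies in $x_i\Ub$. If $b\neq b'$, then Lemma~\ref{lemma:sections}(1) gives $b\in x_i\Ub$, so that $x_ib=0$.

(1) The two words have the same length, and we work by induction on it. Write them as $x_iv$ and $x_jv'$. If $i=j$, then we conclude by \eqref{eq:cancel} and the induction hypothesis. If $i\neq j$, then by \eqref{eq:free} the common value is also the value of a word $w_{ij}c$. By the case of equal first letters, $x_iv$ is braid equivalent to $w_{ij}c$ and $x_jv'$ is braid equivalent to $w_{ji}c$. These two words differ by a braid move.

(2) We again use induction on the length. Let $x_iv$ have value $0$. If $v$ has value $0$, then we are done. Otherwise \eqref{eq:free} shows that $v$ has the same value as a word $x_ic$. By (1), the word $x_iv$ is then braid equivalent to $x_ix_ic$.

(3) Let $W$ be the Coxeter group generated by involutions $s_1,\dots,s_d$ such that $s_is_j$ has order $2m_{ij}$. Braid moves change neither the length of a word nor the element of $W$ that it represents. So, by (2), every reduced expression in $W$ gives a word with non-zero value in $\Ub$. As $\Ub$ is graded and finite-dimensional, the lengths of the elements of $W$ are bounded, and $W$ is finite. In the classification of finite Coxeter groups, each connected diagram with at least three vertices has an edge with label $3$ \cite[Chapter 2]{Hum90}. Our labels are even, so every connected component of the diagram of $W$ has at most two vertices.
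\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:even}]
The first assertion is Lemma~\ref{lemma:paired}(3). For the converse, Lemma~\ref{lemma:matching}(3) allows us to number the generators so that the sets $\{i,j\}$ with $m_{ij}>1$ are the pairs $\{2\ell-1,2\ell\}$, for $1\leq\ell\leq r$. Put $m_\ell=m_{2\ell-1,2\ell}$, which is a power of $2$ by Lemma~\ref{lemma:dihedral}(2). In (P4), take $a_i^q=a_j^q$ whenever $x_i^q=x_j^q$ in $U$, and $a_i^q=1$ whenever $x_i^q=0$ in $U$. Let $H$ be the resulting paired group.

(1) By Proposition~\ref{prop:first}(3) and Lemma~\ref{lemma:dihedral}(3), the defining relations of $U_H$ hold in $U$. So there is a surjection from $L_H$ onto $L=k\otimes\Jen(G)$, and it suffices to show that it is injective. By Lemma~\ref{lemma:paired}(2) and the choice of (P4), this amounts to the linear independence in $U$ of the following elements, where $q$ ranges over powers of $2$:
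\begin{enumerate}[label=(\alph*)]
\item the generators $x_1,\dots,x_d$,
\item the elements $t_\ell^q=(x_{2\ell-1}x_{2\ell})^q+(x_{2\ell}x_{2\ell-1})^q$ with $1\leq q<m_\ell$, cf.\ \eqref{eq:power},
\item the distinct non-zero elements of the form $x_i^q$ with $q\geq2$.
\end{enumerate}
The words appearing in (a) and (b) are distinct, have no factor $x_ix_i$, and admit no braid move. By Lemma~\ref{lemma:matching}, their values in $\Ub$ are non-zero and distinct, hence linearly independent. The elements in (c) vanish in $\Ub$, so a linear relation can involve only them. But they are distinct non-zero values of words in $U$, and so they are linearly independent too. Thus $\gr kG=u(L)\cong u(L_H)\cong kH$.

We prove (2) and (3) together, working in the small group algebra. Let $I$ and $J$ be as in Section~\ref{sec:small}, and set
\[
\tau_\ell=u_{2\ell-1}u_{2\ell}+u_{2\ell}u_{2\ell-1}\in kG.
\]
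By Proposition~\ref{prop:first}(3), the elements $u_i$ and $u_j$ commute unless $\{i,j\}$ is a pair. So $\tau_1,\dots,\tau_r$ generate $J$ as an ideal, and hence they generate $J/IJ$ as a right $kG$-module. Fix $\ell$ and write $\tau=\tau_\ell$. We claim that
\begin{equation}\label{eq:claim}
\tau u_i\in IJ+\tau I^2\quad\text{for all } i.
\end{equation}
If $i$ does not belong to the $\ell$-th pair, then $\tau u_i=u_i\tau\in IJ$. Otherwise let $\{i,j\}$ be the $\ell$-th pair. Then
\[
\tau u_i=u_i\tau+(u_i^2u_j+u_ju_i^2)\equiv u_i^2u_j+u_ju_i^2 \bmod IJ.
\]
We distinguish two cases.
\begin{itemize}
\item Assume that $x_i^2\neq0$ in $U$. Then $x_i^2$ and $x_j$ are linearly independent elements of $L$, so $x_i^2x_j\neq0$ by the Poincar\'e--Birkhoff--Witt theorem. Lemmas~\ref{lemma:dihedral}(3) and~\ref{lemma:sections}(3) give $u_i^2u_j=u_ju_i^2$, and so $\tau u_i\in IJ$.
\item Assume that $x_i^2=0$ in $U$. Then $u_i^2\in I^3$, so $u_i^2$ is a linear combination of elements $u_hz$ with $z\in I^2$. For each of these we have
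\[
u_hzu_j+u_ju_hz=u_h(zu_j+u_jz)+(u_hu_j+u_ju_h)z.
\]
The first summand lies in $IJ$, and the second one is $0$ or $\tau z$.
\end{itemize}
This proves \eqref{eq:claim}. If $M$ denotes the submodule of $J/IJ$ generated by $\tau$, then \eqref{eq:claim} shows that $MI\subseteq MI^2$. As $I$ is nilpotent, we get $MI=0$. Consequently $J/IJ$ is spanned over $k$ by $\tau_1,\dots,\tau_r$.

Since $J\subseteq I^2$, there is a natural map $J/IJ\to I^2/I^3$. It sends $\tau_1,\dots,\tau_r$ to the linearly independent elements $t_1,\dots,t_r$. So it is injective, and $J/IJ$ has dimension $r$. By \eqref{eq:small}, we have $d(\gamma_2(G))=r$. Moreover, an element $c\in\gamma_2(G)$ satisfies $c-1\in I^3$ if and only if $c-1\in IJ$, that is, if and only if $c\in\Phi(\gamma_2(G))$. This is (3), as $\gamma_3(G)\subseteq\gamma_2(G)\cap D_3(G)$.
\end{proof}

\begin{corollary}\label{cor:two}
The algebra $kG$ has no filtered multiplicative basis in each of the following cases:
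\begin{enumerate}[label=$(\arabic*)$]
\item $G$ is $2$-generated and $\gamma_2(G)$ is not cyclic,
\item $G$ has a quotient of class at least $3$ whose derived subgroup is elementary abelian,
\item $G$ is extraspecial of order at least $32$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two cases follow from Theorem~\ref{th:even}(2) and (3), respectively. In the third case $D_3(G)=1$, so the Lie bracket on $U_1=k\otimes G/\Phi(G)$ is a non-degenerate alternating form and $d\geq4$. If a filtered multiplicative basis existed, then we would have $r=1$, and $x_3$ would lie in the radical of this form.
\end{proof}

\begin{example}
The following groups are paired, with $d=2$ and $r=1$, and so give positive examples over every field of characteristic $2$.
\begin{itemize}
\item Let $n\geq2$ and $s\geq1$. Taking $m_1=2^{n-1}$ and the relations $a_1^2=a_2^2$ and $a_1^{2^s}=a_2^{2^s}=1$, we obtain $C_{2^n}\rtimes C_{2^s}$, where $a_2$ inverts $a_1a_2^{-1}$. The case $s=1$ gives the dihedral groups.
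\item Let $n>s>2$. Taking $m_1=4$ and the relations $a_1^{2^n}=a_2^{2^s}=1$, we obtain one of the two non-isomorphic groups with isomorphic group algebras found in \cite{GMR22}. Hence both of these groups are positive examples.
\end{itemize}
\end{example}

\begin{remark}
The proof of Theorem~\ref{th:even}(1) shows that the commutators $t_\ell$ and the distinct non-zero squares $x_i^2$ are linearly independent. This excludes, for instance, the central product of $D_8$ and $C_4$. There the component of degree $2$ of $\Jen(G)$ has dimension $1$, so we would have $r=1$ and $x_3^2=0$. But $x_3$ would span the radical of the bracket on $U_1$, and this radical is spanned by an element with non-zero square. This example and the positive example $C_4\rtimes C_4$ are easily checked by hand. Our arguments do not use the published lists of small $2$-groups.
\end{remark}

\noindent
By Theorem~\ref{th:even}, the graded algebras of the $2$-groups with a filtered multiplicative basis are exactly the group algebras of paired groups. A word that vanishes in $\gr kG$, however, can be equal to a longer word in $kG$, and we have not determined when this happens. What remains of the (MBP) is therefore the following.

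\begin{qs}\label{qs:left}
Among the $2$-groups $G$ satisfying conditions (1)--(3) of Theorem~\ref{th:even}, for which ones does $kG$ have a filtered multiplicative basis?
\end{qs}

\end{document}
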